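\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Sym}{\mathop{\mathrm{Sym}}}
\newcommand{\ab}{\mathrm{ab}}
\def\nor#1#2{{\bf N}_{#1}(#2)}
\def\cent#1#2{{\bf C}_{#1}(#2)}

\begin{document}
\title[Abelian quotients of transitive groups]{An elementary proof of the subexponential bound\\ for abelian quotients of transitive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{primary 20B05, 20B35}
\keywords{permutation groups; abelian quotients; Sylow subgroups; antichains}

\begin{abstract}
We give a short proof of the theorem of Lucchini, Sabatini and Spiga that $|G/G'|\le 4^{n/\sqrt{\log_2 n}}$ for a transitive permutation group $G$ of degree $n\ge 2$. The proof reduces the problem to $p$-groups, and uses neither the classification of finite simple groups nor a computer.
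\end{abstract}

\maketitle

\section{Introduction}

In 1989, Kov\'acs and Praeger~\cite{KP} proved that $|G/G'|\le 3^{n/3}$ for all permutation groups $G$ of degree $n$, and conjectured that for \emph{transitive} groups the exponent can be lowered to $O(n/\sqrt{\log_2 n})$. In the same year, Aschbacher and Guralnick~\cite{AG} obtained $|G/G'|\le n$ for \emph{primitive} groups. The function $n/\sqrt{\log_2 n}$ comes from the work of Kov\'acs and Newman~\cite{KN} on generators of transitive nilpotent groups, whose examples show that no smaller order of growth is possible.

The conjecture was proved by Lucchini, Sabatini and Spiga~\cite{LSS}, by induction along a system of imprimitivity. Besides the two bounds above, their argument needs the theorem of Lucchini, Menegazzo and Morigi~\cite{LMM} on submodules of induced modules, its explicit form due to Tracey~\cite{Tracey} together with a computer check, and a bound of Pyber~\cite{Pyber} for primitive groups that depends on the classification of finite simple groups. Here we prove their theorem, with the same constant, without assuming any of these results.

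\begin{theorem}\label{thrm:main}
Let $G$ be a transitive permutation group of degree $n\ge 2$. Then
$$|G/G'|\ \le\ 4^{n/\sqrt{\log_2 n}}.$$
\end{theorem}

There are two steps. For each prime $p$ dividing $n$, we show that $|G/G'|\le |P/P'|$ for some $p$-group $P$ having the same orbits as a Sylow $p$-subgroup of $G$. For a $p$-group, we compare the stabilizer chains of $P$ and $P'$, and find that the points contributing to $|P/P'|$ fall into antichains. Primitive groups, wreath products and induced modules play no role, and all degrees are treated at once.

Several ingredients have predecessors. The use of antichains in products of chains goes back to~\cite{KN} and to Bryant, Kov\'acs and Robinson~\cite{BKR}. The ordering in Lemma~\ref{l:order} is modelled on the one used for induced modules in~\cite{BKR,Tracey}; we apply it to the points of the permutation domain instead. Letting the prime vary over the divisors of $n$ is an idea from~\cite{LMM,Tracey}. Lemma~\ref{l:width} is a weak form of an estimate of Mattner and Roos~\cite{MR}, proved by their method, and Lemma~\ref{l:linear} is the coprime case of~\cite[Theorem~3]{AG}. We include short proofs of all three lemmas.

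\section{Preliminaries}\label{preliminaries}

All groups are finite, $\log$ means $\log_2$, and $G_{\ab}:=G/G'$. We use the standard facts on coprime action~\cite[Chapter~5]{Gor}: if a $p'$-group $X$ acts faithfully on a $p$-group $P$, then $X$ acts faithfully on $P_{\ab}$; if moreover $P$ is abelian, then $P=\cent PX\times[P,X]$, and $\cent X{P_1}$ acts faithfully on $P/P_1$ for each $X$-invariant subgroup $P_1$. We also use Erd\H{o}s's bound: for $x\ge2$, the product of the primes not exceeding $x$ is at most $4^{x-1}$ (see~\cite[Chapter~2]{AZ}).

Fix a prime $p$ and let $[p]:=\{0,\dots,p-1\}$. On $[p]^i$, we write $\preceq$ for the coordinatewise partial order and $\le$ for the lexicographic order, which refines it. Let $w_i$ be the largest size of a $\preceq$-antichain in $[p]^i$, so that $w_0=w_1=1$, and put
$$W_j:=w_0+w_1+\dots+w_{j-1}.$$
By the classical extension of Sperner's theorem in~\cite{BTK}, $w_i$ is the largest coefficient of $(1+z+\dots+z^{p-1})^i$.

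\begin{lemma}\label{l:width}
For $i\ge1$, we have $w_i\le p^{i-1}$ and $w_i\le \frac74\,p^{i-1}/\sqrt i$.
\end{lemma}
\begin{proof}
The set $[p]^i$ is a union of $p^{i-1}$ chains. This gives the first bound, and also the second when $i\le3$. Let $i\ge4$. Cauchy's formula on the unit circle yields
$$w_i\le 2p^{i-1}\int_0^{p/2}|D(y)|^i\,dy,\qquad\text{where } D(y):=\frac{\sin \pi y}{p\sin(\pi y/p)}.$$
For $0< y\le1$, the product formula for the sine gives $0\le D(y)=\prod_{p\nmid m}(1-y^2/m^2)\le e^{-\pi^2y^2/8}$, because $\sum_{p\nmid m}m^{-2}\ge\pi^2/8$. For $1\le y\le p/2$, we have $\sin(\pi y/p)\ge 2y/p$ and so $|D(y)|\le 1/(2y)$. Therefore
\[
\frac{w_i}{p^{i-1}}\le\sqrt{\frac8{\pi i}}+\frac{2^{1-i}}{i-1}\le\left(\frac85+\frac1{12}\right)\frac1{\sqrt i}<\frac{7}{4\sqrt i}.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:sum}
We have $W_j\le p^{j-1}$ for $j\ge1$, and $W_j\le \dfrac{2p^{j-1}}{(p-1)\sqrt{j-1}}$ for $j\ge2$.
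\end{lemma}
\begin{proof}
As $W_1=1$, $W_2=2$ and $W_{j+1}\le W_j+p^{j-1}$, we have $W_j\le 2p^{j-2}$ for $j\ge2$. This proves the first bound. It also proves the second when $(p-1)\sqrt{j-1}\le p$, that is, when $j=2$, or $p=j=3$, or $p=2$ and $j\le5$. In all other cases $(j-2)(p-1)\ge4$, whence $\sqrt{1+1/(j-2)}\le1+(p-1)/8$. By induction and Lemma~\ref{l:width},
\[
W_j=W_{j-1}+w_{j-1}\le\frac{2p^{j-2}}{(p-1)\sqrt{j-1}}\left(\sqrt{1+\frac1{j-2}}+\frac78(p-1)\right)\le\frac{2p^{j-1}}{(p-1)\sqrt{j-1}}.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:order}
Let a $p$-group $P$ act transitively on a set $\Delta$ of size $p^j$. Then $\Delta$ can be identified with $[p]^j$ in such a way that
\begin{enumerate}
\item\label{o1} for $0\le t\le j$, the sets obtained by prescribing the first $j-t$ coordinates form a system of blocks for $P$;
\item\label{o2} if $x\preceq y$, then some $g\in P$ maps $x$ to $y$ and maps $\{z\mid z\le x\}$ into $\{z\mid z\le y\}$.
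\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. Let $M$ be a maximal subgroup of $P$ containing a point stabilizer, and let $s\in P\setminus M$. Then $M$ is normal of index $p$, and its orbits $\Delta_0,\dots,\Delta_{p-1}$ can be numbered so that $\Delta_c=\Delta_0^{s^c}$. Identify $\Delta_0$ with $[p]^{j-1}$ by applying the lemma to $M$, and give the point $u^{s^c}$ the label $(c,u)$. The translates of a block system for $M$ on $\Delta_0$ by $1,s,\dots,s^{p-1}$ form a block system for $P$, so~\eqref{o1} holds.

Suppose that $(c,u)\preceq(d,v)$, and choose $m\in M$ as in~\eqref{o2} for $u\preceq v$. The element $g:=s^{-c}ms^d$ maps each point $(c,z)$ to $(d,z^m)$, and for $e<c$ it maps $\Delta_e$ to $\Delta_{e+d-c}$, where $0\le e+d-c<d$. So $g$ is as required.
\end{proof}

\section{Proof of Theorem~\ref{thrm:main}}

We begin with $p$-groups.

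\begin{lemma}\label{l:pgroup}
Let $P\le\Sym(\Omega)$ be a $p$-group whose orbits have sizes $p^{j_1},\dots,p^{j_m}$. Then
$$|P_{\ab}|\le p^{W_{j_1}+\dots+W_{j_m}}.$$
In particular, $|P_{\ab}|\le p^{|\Omega|/p}\le 3^{|\Omega|/3}$.
\end{lemma}
\begin{proof}
Label each orbit as in Lemma~\ref{l:order}, and order $\Omega$ by listing the orbits one after another, each lexicographically. For $x\in\Omega$, let $P[x]$ be the subgroup of $P$ fixing all points after $x$, and set
$$a(x):=|x^{P[x]}|,\qquad b(x):=|x^{P[x]\cap P'}|.$$
The orbit-stabilizer theorem gives $|P|=\prod_x a(x)$ and $|P'|=\prod_x b(x)$, so $|P_{\ab}|=\prod_x a(x)/b(x)$.

Fix an orbit $\Delta=[p]^j$. The key observation is that, for $x,y\in\Delta$,
\begin{equation}\label{eq:key}
x\prec y\quad\Longrightarrow\quad a(x)\le b(y).
\end{equation}
Indeed, take $g$ as in Lemma~\ref{l:order}\eqref{o2}. As $g$ preserves the earlier orbits, $P[x]^g\le P[y]$. Let $h\in P[x]$. Then $h$ lies in $P[y]$ and fixes $y$. Hence $h^{-1}h^g$ lies in $P[y]\cap P'$ and maps $y$ to $(x^h)^g$. Thus $g$ maps $x^{P[x]}$ into $y^{P[y]\cap P'}$, which proves~\eqref{eq:key}.

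For $1\le t\le j$, let $S_t:=\{x\in\Delta\mid b(x)<p^t\le a(x)\}$. By~\eqref{eq:key}, $S_t$ is an antichain. If $x$ is not the last point of its block of size $p^t$, then $P[x]$ fixes that last point, so it preserves the block and $a(x)<p^t$. Hence every point of $S_t$ has its last $t$ coordinates equal to $p-1$, and so $|S_t|\le w_{j-t}$. Since $x$ belongs to exactly $\log_p(a(x)/b(x))$ of the sets $S_t$, we obtain
$$\prod_{x\in\Delta}\frac{a(x)}{b(x)}=p^{|S_1|+\dots+|S_j|}\le p^{W_j}.$$
Now multiply over the orbits. The last assertion follows from $W_j\le p^{j-1}$.
\end{proof}

\begin{lemma}\label{l:linear}
If a $p'$-group $X$ acts faithfully on an abelian $p$-group $V$, then $|X_{\ab}|\le|V|$.
\end{lemma}
\begin{proof}
We use induction on $|X||V|$. If $1<V_1<V$ is $X$-invariant and $K:=\cent X{V_1}$, then $|X_{\ab}|\le|(X/K)_{\ab}||K_{\ab}|\le|V_1||V/V_1|$. If a maximal subgroup $H$ of $X$ does not contain $X'$, then $X=HX'$ and $|X_{\ab}|\le|H_{\ab}|\le|V|$. So we may assume that $V=\mathbb F_p^d$ is irreducible and that $X$ is nilpotent.

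Let $B$ be maximal among the abelian normal subgroups of $X$, so that $\cent XB=B$. Diagonalize $B$ over $\overline{\mathbb F}_p$, and let $\Lambda$ be the set of linear characters of $B$ that occur; thus $|\Lambda|\le d$. If the members of $\Lambda$ have $e$ distinct restrictions to a subgroup $C\le B$, then $C$ spans a subspace of $\mathrm{End}(V)$ of dimension at most $e$, and so
\begin{equation}\label{eq:span}
|C|\le p^e.
\end{equation}
This settles the case $X=B$. Otherwise, consider the action of $Y:=X/B\ne1$ on $\Lambda$. \emph{No non-trivial normal subgroup $L/B$ of $Y$ fixes a point of $\Lambda$.} For if it did, the normal subgroup $[B,L]$ of $X$ would fix a non-zero vector of $V$; irreducibility would give $[B,L]=1$, and hence $L=B$. We use this twice.

First, let $xB$ be a central element of $Y$ of prime order $\ell$. All its cycles on $\Lambda$ have length $\ell$, and characters in the same cycle agree on $\cent Bx$. By~\eqref{eq:span}, $|B:[B,x]|=|\cent Bx|\le p^{d/\ell}$.

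Second, fix $\lambda\in\Lambda$. For each prime $r$ dividing $|Y|$, the Sylow $r$-subgroup $Y_r$ acts faithfully on $\lambda^{Y_r}$, since the kernel is normal in $Y$. The numbers $d_r:=|\lambda^{Y_r}|\ge2$ are pairwise coprime and divide $|\lambda^Y|$, so $\sum_r d_r\le\prod_r d_r\le d$. Lemma~\ref{l:pgroup} gives $|Y_{\ab}|=\prod_r|(Y_r)_{\ab}|\le3^{d/3}$.

Altogether, $|X_{\ab}|\le|B:[B,x]|\,|Y_{\ab}|\le(p^{1/\ell}3^{1/3})^d$. If $p\ge3$, then $p^{1/\ell}3^{1/3}\le p^{1/2+1/3}<p$. If $p=2$, then $\ell\ge3$ and $p^{1/\ell}3^{1/3}\le6^{1/3}<p$.
\end{proof}

We can now pass from an arbitrary group to a $p$-group.

\begin{lemma}\label{l:reduction}
Let $G\le\Sym(\Omega)$, and let $Q$ be a Sylow $p$-subgroup of $G$ fixing no point of $\Omega$. Then there is a $p$-group $P\le\Sym(\Omega)$, with the same orbits as $Q$, such that $|G_{\ab}|\le|P_{\ab}|$.
\end{lemma}
\begin{proof}
Let $N:=\nor GQ$. The Frattini argument, applied to $G'Q\unlhd G$, gives $G=G'N$, and so $|G_{\ab}|\le|N_{\ab}|$. By the Schur--Zassenhaus theorem, $N=Q\rtimes X$ for some $p'$-group $X$.

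For each $Q$-orbit $\Delta$, let $Z_\Delta\ne1$ be the centre of the group $Q^\Delta$ induced on $\Delta$, regarded as fixing every point outside $\Delta$. The abelian $p$-group $Z:=\prod_\Delta Z_\Delta$ commutes with $Q$ and is normalized by $N$. So $P:=QZ$ is a $p$-group normalized by $X$, it has the same orbits as $Q$, and $P'=Q'$.

Suppose that $x\in X$ centralizes $P$. As $x$ centralizes $Z_\Delta$, it preserves $\Delta$. As $x$ commutes with the transitive group $Q^\Delta$, its cycles on $\Delta$ have a common length, which divides both $|\Delta|$ and $|X|$ and is therefore $1$. Hence $x=1$.

Thus $X$ acts faithfully on $P$, hence on $U:=P_{\ab}=\cent UX\times[U,X]$, and hence on $[U,X]$. Since $A:=Q/Q'$ is a subgroup of $U$, Lemma~\ref{l:linear} gives
\[
|N_{\ab}|=|A:[A,X]|\,|X_{\ab}|=|\cent AX|\,|X_{\ab}|\le|\cent UX|\,|[U,X]|=|U|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrm:main}]
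Write $n=\prod_{p\mid n}p^{k_p}$ and put $\delta:=(\log|G_{\ab}|)/n$. We must show that $\delta^2\log n\le4$.

Let $p$ divide $n$. As $G$ is transitive, each orbit of a Sylow $p$-subgroup has size at least $p^{k_p}$. By Lemmas~\ref{l:reduction} and~\ref{l:pgroup}, $\delta\le W_j(\log p)/p^j$ for some $j\ge k_p$. So Lemma~\ref{l:sum} yields
\begin{equation}\label{eq:delta}
\delta\le\frac{\log p}{p}\qquad\text{and}\qquad\delta^2(k_p-1)\le\frac{4(\log p)^2}{p^2(p-1)^2}.
\end{equation}
We apply these inequalities to the two sums in
$$\log n=\sum_{p\mid n}\log p+\sum_{p\mid n}(k_p-1)\log p.$$

Let $q$ be the largest prime dividing $n$. We have $(\log q)^2\le q+1$: for $q\ge16$ this follows from $\log q\le\sqrt q$, and the six smaller primes are checked directly. By Erd\H{o}s's bound and the first inequality in~\eqref{eq:delta},
\begin{equation}\label{eq:first}
\delta^2\sum_{p\mid n}\log p\le\frac{q+1}{q^2}\cdot2(q-1)<2.
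\end{equation}

The function $(\log x)^3/x^2$ attains its maximum at $x=e^{3/2}$, where its value is $(3/(2e\ln2))^3<3/5$. Using the second inequality in~\eqref{eq:delta}, and separating $p=2$ from the odd primes $p=2m+1$, we get
\begin{equation}\label{eq:second}
\delta^2\sum_{p\mid n}(k_p-1)\log p\le\sum_{p}\frac{4(\log p)^3}{p^2(p-1)^2}\le1+\frac35\sum_{m\ge1}\frac1{m^2}=1+\frac{\pi^2}{10}<2.
\end{equation}
Adding~\eqref{eq:first} and~\eqref{eq:second} gives $\delta^2\log n<4$.
\end{proof}

\end{document}
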